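# A life-cycle model of overlapping generations with capital: global classification of the equilibria with bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a continuous-time economy with finite lifetimes, Cobb–Douglas production and an intrinsically worthless asset. Households may differ in their age profiles of earnings and of discounting. Their elasticities of intertemporal substitution lie between $1$ and $1/\alpha$, where $\alpha$ is the capital share. We prove that Tirole's classification of pure bubbles, known for two-period lives, holds globally in this economy. The possible initial values of the bubble form a compact interval, and each of them determines exactly one equilibrium. Every equilibrium converges. Only the largest bubble can survive in the long run, and only the corresponding equilibrium is Pareto optimal. For every elasticity smaller than $1$, we give an example in which the classification already fails for the steady states.

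## 1 Introduction

We consider an economy in which a cohort is born at each date $s$ and dies at date $s+T$. Each cohort is made of $N$ types of households. At age $a$, the households of type $i$ supply $e_i(a)$ units of labor, with $\sum_i\int_0^Te_i=1$. A capital stock $K$ produces the output $K^\alpha$, with $\alpha\in(0,1)$, and depreciates at rate $\delta>0$. Given a path $(K_t)_{t\ge0}$, the interest rate, the discount factor and the discounted wage are
$$r_t=\alpha K_t^{\alpha-1}-\delta,\qquad q_t=\exp\Big(-\int_0^tr_u\,du\Big),\qquad \omega_t=(1-\alpha)q_tK_t^\alpha .$$

Besides capital, there is one unit of an asset that pays no dividend, called the *bubble*. By absence of arbitrage, its price at time $t$ is $B/q_t$ for a constant $B\ge0$. At time $0$, the household $(i,s)$ born at $s\in(-T,0)$ owns $k_i(s)$ units of capital and a share $m_i(s)$ of the bubble. Its financial wealth is thus $n_i(s)=k_i(s)+Bm_i(s)$. For $s\ge0$ we set $n_i(s)=0$. With $s^+=\max(s,0)$, the household chooses its consumption $c$ so as to maximize
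$$\int_{s^+}^{s+T}\mu_i(t-s)^{1/\sigma_i}\,v_i(c_t)\,dt\quad\text{subject to}\quad \int_{s^+}^{s+T}q_tc_t\,dt\le I_{i,s}:=n_i(s)+\int_{s^+}^{s+T}e_i(t-s)\omega_t\,dt .$$
Here $v_i'(c)=c^{-1/\sigma_i}$, so that $\sigma_i>0$ is the elasticity of intertemporal substitution, and $\mu_i>0$ describes time preference. The optimal discounted spending $x_{i,s}(t)=q_tc_{i,s}(t)$ is
$$x_{i,s}(t)=\mu_i(t-s)\,q_t^{1-\sigma_i}\,\frac{I_{i,s}}{D_{i,s}},\qquad D_{i,s}:=\int_{s^+}^{s+T}\mu_i(u-s)\,q_u^{1-\sigma_i}\,du. \tag{1.1}$$
An *equilibrium with bubble $B$* is a continuous positive path $(K_t)$ along which the savings of the living finance the capital and the bubble:
$$H_t:=\sum_i\int_{t-T}^t\int_t^{s+T}\big[x_{i,s}(u)-e_i(u-s)\omega_u\big]\,du\,ds=q_tK_t+B,\qquad t\ge0. \tag{1.2}$$
At time $t$, this equation involves $K$ on the whole window $[t-T,t+T]$. It is therefore not an evolution equation, and it is not clear that $B$ determines the path.

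When time is discrete and lives last two periods, the model is that of Diamond [7], and the equilibria are the orbits of a planar map. In that setting, under monotonicity assumptions, Tirole [18] obtained the following picture. If the interest rate of the bubbleless steady state exceeds the growth rate, there is no bubble. Otherwise the possible initial bubbles fill an interval $[0,\bar B]$. The bubble $\bar B$ leads the economy to the golden rule and restores efficiency, and all smaller bubbles become negligible. Pham and Toda [16, 17] recently corrected and completed this analysis for assets that pay dividends, still with two-period lives. Models with infinite or exponential lifetimes [3, 19] also reduce to a finite-dimensional system.

Much less is known with a true life cycle. The continuous-time model goes back to Cass and Yaari [6]. Mertens and Rubinchik show that the gap between savings and capital has constant present value, describe the balanced growth paths [13], and prove that the golden rule path is optimal [14]. For Cobb–Douglas production they obtain *local* uniqueness and stability for *generic* parameters [15]. A criterion for local determinacy is given in [8]. Some restriction on preferences is needed, since longer lives allow several steady states and continua of equilibria even without money [9, 10]. Global results were obtained by Kehoe, Levine, Mas-Colell and Woodford [11] for *pure exchange* economies with gross substitutes. Their argument does not apply directly with capital: wages then depend on the interest rate, and a change in the price of the good at one date has income effects of both signs. To our knowledge, it was open whether Tirole's picture holds in a life-cycle economy with capital.

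We prove that it does when $1\le\sigma_i\le1/\alpha$ (Theorems 2.5 and 2.6). The age profiles are essentially arbitrary, there is no genericity assumption, and the initial state may be far from any steady state. The lower bound on $\sigma_i$ cannot be relaxed (Proposition 2.7).

The proof takes the discounted wage $\omega$ as the only unknown. The discount factor turns out to be an explicit increasing functional of past wages. What remains is a scalar equation with advanced and delayed terms that satisfies a maximum principle. Eliminating produced goods in favor of primary factors is a classical device in static economies, see [12]. Comparing two equilibria at the date where their ratio is extremal is the gross substitutes argument of [11]. To obtain convergence, we combine it with a Harnack inequality and with the sliding method [2]. The bubbles are handled by a monotonicity formula for $H_t-q_tK_t$.

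**Main notations.** The letters $c,C$ without indices denote, in estimates, positive constants that may change from line to line. A dot is a time derivative. We set $\theta=(1-\alpha)/\alpha$ and $\kappa=(1-\alpha)^{1/\alpha}$. For $r>-\delta$, we write $K(r)=(\alpha/(r+\delta))^{1/(1-\alpha)}$ for the capital stock with interest rate $r$.

## 2 Main results

**Assumption 2.1.** All the functions below are measurable.

1. The functions $e_i\ge0$ and $\mu_i$ are bounded, $\inf\mu_i>0$, and there is $a_0\in(0,T/2]$ such that $\inf_{[0,a_0]}e_i>0$ for all $i$.
2. We have $0\le k_i(s),m_i(s)\le C(s+T)$ on $(-T,0)$. Moreover $\sum_i\int m_i=1$ and $K_0:=\sum_i\int k_i>0$.

The second point says that the initial households have no debt and that their assets vanish at death. From time $0$ on, everybody may borrow.

**Assumption 2.2.** For all $i$, we have $1\le\sigma_i\le1/\alpha$.

**Remark 2.3.** Growth of population at rate $g_1$ and of productivity at rate $g_2$ is covered by detrending. Then $\delta$ is the depreciation rate plus $g=g_1+g_2$, and $r$ is the interest rate minus $g$. With a discount rate $\rho$, a survival function $\pi$ bounded below and fair annuities, one finds $\mu_i(a)=\pi(a)e^{-\sigma_i\rho a+(\sigma_i-1)ga}$. Balanced pay-as-you-go pensions indexed on wages only modify $e_i$. The bubble may also be read as a public debt that is rolled over without taxes.

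We first describe the steady states. For $r\in\mathbb R$, let $h(r)$ be the constant ratio $H_t/\omega_t$ when $q_t$ and $\omega_t$ are proportional to $e^{-rt}$ on the whole line and every household is born without assets. For $r>-\delta$, let
$$b(r):=h(r)-\frac{1}{\theta(r+\delta)} .$$
This is the excess of savings over capital, measured in wages. A bubbleless steady state is a zero of $b$. A steady state with a bubble must have $r=0$ (the golden rule), and it exists if and only if $b(0)>0$.

**Proposition 2.4.** *Under Assumptions 2.1 and 2.2, the function $b$ is an increasing bijection from $(-\delta,\infty)$ onto $\mathbb R$. Its unique zero $r_*$ is negative if and only if $b(0)>0$. Moreover,*
$$b(0)=\sum_i\Big(\int_0^Te_i\Big)\left(\frac{\int_0^Ta\,\mu_i(a)\,da}{\int_0^T\mu_i}-\frac{\int_0^Ta\,e_i(a)\,da}{\int_0^Te_i}\right)-\frac1{\theta\delta}. \tag{2.1}$$

The expression of golden rule wealth as a difference of mean ages is classical, see [4]. Our main result describes all the equilibria.

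**Theorem 2.5.** *Under Assumptions 2.1 and 2.2, there is $\bar B\in[0,\infty)$ such that an equilibrium with bubble $B$ exists if and only if $0\le B\le\bar B$. For each such $B$, the equilibrium is unique. Moreover, as $t\to\infty$:*

1. *If $r_*\ge0$, then $\bar B=0$ and $K_t\to K(r_*)$.*
2. *If $r_*<0$, then $\bar B>0$. For $B<\bar B$, we have $K_t\to K(r_*)$ and $B/q_t\to0$. For $B=\bar B$, we have $K_t\to K(0)$ and $B/q_t\to(1-\alpha)K(0)^\alpha\,b(0)>0$.*

Call *feasible* a family of consumptions $\tilde c_{i,s}\ge0$ and a locally absolutely continuous path $\tilde K\ge0$ such that $\tilde K_0=K_0$ and
$$\frac{d}{dt}\tilde K_t=\tilde K_t^\alpha-\delta\tilde K_t-\tilde C_t,\qquad \tilde C_t=\sum_i\int_{t-T}^t\tilde c_{i,s}(t)\,ds.$$
An equilibrium is *Pareto optimal* if no feasible allocation makes almost every household at least as well off, and a set of positive measure better off.

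**Theorem 2.6.** *Under the same assumptions, the equilibrium with bubble $B$ is Pareto optimal if and only if $B=\bar B$.*

Finally, the threshold $\sigma=1$ is sharp.

**Proposition 2.7.** *Let $\sigma<1$, $\alpha\in(0,1)$ and $\delta>0$. There are a lifespan $T$ and profiles satisfying Assumption 2.1.1, with $N=1$ and $\sigma_1=\sigma$, for which the following holds. The economy has at least three bubbleless steady states, two of them have $r<0$, and yet no steady state carries a bubble.*

We do not know whether Theorem 2.5 holds for $\sigma_i>1/\alpha$, or when some initial households are indebted.

## 3 Proofs

Assumptions 2.1 and 2.2 are in force in this section.

### 3.1 Notations

Let $q,\omega$ be positive locally Lipschitz functions. Define $K$ by $\omega=(1-\alpha)qK^\alpha$, and set
$$U:=\omega^{1+\theta},\qquad R:=\alpha K^{\alpha-1}=\frac\kappa\theta\Big(\frac q\omega\Big)^{\theta},\qquad W:=qK=\frac{Uq^{-\theta}}{\kappa}=\frac{\omega}{\theta R}.$$
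We call $(q,\omega)$ a *price path* if $\dot q=(\delta-R)q$. This equation is linear in $q^{-\theta}$, and it is equivalent to
$$q_t^{-\theta}=e^{-\theta\delta t}q_0^{-\theta}+\kappa\int_0^te^{-\theta\delta(t-u)}\omega_u^{-\theta}\,du. \tag{3.1}$$
In particular, $q_t$ is increasing in $q_0$ and in the past wages.

Given a price path and an initial wealth $n\geq0$, define $x_{i,s}$ and $H$ by (1.1) and by the first equality in (1.2). Set
$$X_t:=\sum_i\int_{t-T}^tx_{i,s}(t)\,ds,\qquad \Phi:=q^\theta X,\qquad \beta:=H-W .$$
By Assumption 2.1, $I_{i,s}/D_{i,s}$ is locally bounded in $s$, so $X$ is continuous. The values $X_t$ and $H_t$ depend continuously on $B$ and on the prices in $[(t-T)^+,t+T]$. For $t\ge T$ they do not depend on $n$. Multiplying $(q,\omega,n)$ by $\lambda>0$ multiplies $X$, $H$ and $W$ by $\lambda$.

The budget constraints and Fubini's theorem give $\dot H=\omega-X$. By (3.1), we have $\dot W=\omega+q^{-\theta}(\dot U-\theta\delta U)/\kappa$. Hence, almost everywhere,
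$$\dot\beta=-\frac{q^{-\theta}}{\kappa}\big(\dot U-\theta\delta U+\kappa\Phi\big)=-\frac W\alpha\Big(\frac{\dot\omega}{\omega}-(1-\alpha)\delta+\alpha\frac XW\Big). \tag{3.2}$$

We say that a price path is *normalized* if $q_0=1$ and $\omega_0=(1-\alpha)K_0^\alpha$. Then $\beta_0=B$. Along an equilibrium $H$ and $q$ are $C^1$, and so is $K$ by (1.2). Therefore the equilibria are exactly the normalized price paths that solve
$$\dot U=\theta\delta U-\kappa\Phi,\qquad\text{that is,}\qquad \frac{\dot\omega}{\omega}=(1-\alpha)\delta-\alpha\frac XW. \tag{3.3}$$

We also use price paths defined on $\mathbb R$. For these we take $n=0$ and replace $s^+$ by $s$. A *complete solution* is such a path that solves (3.3) and for which $R$, $1/R$ and $\dot\omega/\omega$ are bounded. Along it, $\beta$ is constant. Since $e^{\theta\delta t}q_t^{-\theta}$ has logarithmic derivative $\theta R\ge c$, it vanishes at $-\infty$. Thus
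$$q_t^{-\theta}=\kappa\int_{-\infty}^te^{-\theta\delta(t-u)}\omega_u^{-\theta}\,du. \tag{3.4}$$
Let $q^G:=(\theta\delta/\kappa)^{1/\theta}$. For each $\lambda>0$, the constant pair $(\lambda q^G,\lambda)$ is a complete solution, with $r=0$ and $\beta=\lambda b(0)$. We call it a *golden path*.

### 3.2 Proof of Proposition 2.4

Take $\omega_t=e^{-rt}$ and $q_t$ proportional to it. At time $0$, a household of type $i$ and age $a$ holds the assets $Y^-S-Y^+(1-S)$. Here
$$Y^-=\int_0^ae_i(u)e^{r(a-u)}du,\qquad Y^+=\int_a^Te_i(u)e^{-r(u-a)}du$$
are its past and future incomes. The share $S$ of its spending that is still to come is given by
$$\frac{S}{1-S}=\frac{\int_a^T\mu_i(u)e^{(\sigma_i-1)r(u-a)}du}{\int_0^a\mu_i(u)e^{(\sigma_i-1)r(u-a)}du}.$$
As $r$ increases, $Y^-$ and $S$ do not decrease and $Y^+$ does not increase. So $h$ is continuous and non-decreasing on $\mathbb R$. It follows that $b$ is strictly increasing and tends to $-\infty$ as $r\downarrow-\delta$.

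Let $E_i(z)=\int_0^Te_i(a)e^{za}da$ and $M_i(z)=\int_0^T\mu_i(a)e^{za}da$. The identity $\dot H=\omega-X$ reads
$$1+r\,h(r)=\sum_iE_i(-r)\,\frac{M_i(\sigma_ir)}{M_i((\sigma_i-1)r)}. \tag{3.5}$$
Taking the derivative of the right-hand side at $r=0$ gives (2.1). Finally, $\log M_i(z)=Tz^++o(|z|)$ as $|z|\to\infty$, and $E_i(-r)\ge c/r$ for $r\ge1$. So the right-hand side of (3.5) grows exponentially, and $b(r)\to\infty$ as $r\to\infty$. This last paragraph is valid for all $\sigma_i>0$. $\square$

### 3.3 A maximum principle

The next lemma is where both bounds of Assumption 2.2 enter.

**Lemma 3.1.** *Let $(q,\omega)$ and $(q',\omega')$ be two price paths, and let $t\geq0$. Assume that $q\le q'$ and $\omega\le\omega'$ on $[(t-T)^+,t+T]$, and that either $n\le n'$ or $t\ge T$. Then $\Phi_t\le\Phi_t'$. If $t>0$ and equality holds, then $\omega=\omega'$ on $[(t-T)^+,t+a_0]$. The same is true for paths on $\mathbb R$ and all $t\in\mathbb R$, with $t-T$ in place of $(t-T)^+$.*

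*Proof.* Since $1+\theta=1/\alpha$, we have
$$\Phi_t=\sum_iq_t^{1/\alpha-\sigma_i}\int_{t-T}^t\mu_i(t-s)\frac{I_{i,s}}{D_{i,s}}\,ds .$$
The exponent $1/\alpha-\sigma_i$ is non-negative and $I_{i,s}\le I'_{i,s}$. Moreover $D_{i,s}\ge D'_{i,s}$, because $\sigma_i\ge1$. This gives the inequality. Equality forces $I_{i,s}=I'_{i,s}$ for almost every $s\in((t-T)^+,t)$. For such $s$, we have $\omega=\omega'$ on $[s,s+a_0]$ by Assumption 2.1. $\square$

Let $\lambda_0:=\max\big(e^{\delta T}(1-\alpha)K_0^\alpha,\,1/q^G\big)$.

**Lemma 3.2.** *Let $L\ge T$. Let $(q,\omega)$ and $(q',\omega')$ be normalized price paths on $[0,L+T]$ that solve (3.3) on $[0,L]$, with bubbles $B\le B'$.*

1. *If $\max_{[0,L]}\omega/\omega'>1$, then this maximum is attained in $(L-T,L]$.*
2. *If $\max_{[0,L]}\omega>\lambda_0$, then this maximum is attained in $(L-T,L]$.*

*Proof.* Let $\lambda$ be the maximum and let $t$ be the first time at which it is attained. Suppose that $t\le L-T$.

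In the first case, $t>0$. We compare $(q,\omega)$ with the solution $(\lambda q',\lambda\omega')$, whose initial wealth is $\lambda n'\ge n$. In the second case, $t>T$ because $\dot\omega\le\delta\omega$, and we compare with the golden path $(\lambda q^G,\lambda)$.

In both cases the wages are ordered on $[0,L]$, and so are the discount factors by (3.1). The two wages touch at the interior point $t$, so their derivatives agree there. By (3.3), the two values of $\Phi_t$ agree. By Lemma 3.1, the two wages coincide just before $t$. This contradicts the choice of $t$. $\square$

**Lemma 3.3.** *If two complete solutions satisfy $\omega\le\omega'$ on $\mathbb R$, with equality at one point, then they coincide.*

*Proof.* By (3.4), $q\le q'$. At a contact point the derivatives agree, so $\Phi_t=\Phi'_t$. By Lemma 3.1, the contact set is open. It is also closed and non-empty. $\square$

### 3.4 A priori bounds

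Let $\Gamma_0:=Te^{2\delta T}$.

**Lemma 3.4.** *Let $L\ge T$ and let $(q,\omega)$ be a normalized price path on $[0,L+T]$ with $\dot\omega\le(1-\alpha)\delta\omega$.*

1. *We have $R\ge\min(R_0,\alpha\delta)$, and $H_{t+T}\le\Gamma_0\,\omega_t$ for $0\le t\le L-T$.*
2. *Assume that $\beta\le B\le\Gamma\omega$ on $[0,L]$, for some $\Gamma>0$. Then there is a constant $C_\Gamma$, depending only on $\Gamma$ and on the data of Assumptions 2.1 and 2.2, $\alpha$, $\delta$ and $T$, such that for all $t,t'\in[0,L]$ with $|t-t'|\le T$,*
$$\omega_{t'}\le C_\Gamma\,\omega_t,\qquad R_t\le C_\Gamma,\qquad X_t\le C_\Gamma W_t .$$

*Proof.* We use repeatedly that $e^{-\delta t}\omega_t$ and $e^{-\delta t}q_t$ are non-increasing.

1. We have $\dot R/R=\theta(\delta-R-\dot\omega/\omega)\ge\theta(\alpha\delta-R)$, which gives the first claim. The households alive at time $t+T$ are born in $[t,t+T]$, and the assets of each of them are at most $I_{i,s}$. Since $\sum_iI_{i,s}\le e^{2\delta T}\omega_t$, the second claim follows.

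2. Let $t\le L$ and $s\in(t-T,t)$. As $\sigma_i\ge1$,
$$\int_t^{s+T}\mu_i(u-s)q_u^{1-\sigma_i}du\ge c\,(s+T-t)\,q_t^{1-\sigma_i},\qquad \int_{s^+}^t\mu_i(u-s)q_u^{1-\sigma_i}du\le C\,q_t^{1-\sigma_i}.$$
So the household $(i,s)$ spends at least $c\,(s+T-t)I_{i,s}$ after time $t$. The total future income of the living is at most $C\omega_t$. By the first point, $H_t\le W_t+B\le C\omega_t$. Therefore
$$\sum_i\int_{t-T}^t(s+T-t)\,I_{i,s}\,ds\le C\omega_t. \tag{3.6}$$

Choose $\tau\in(0,a_0/3]$ such that $\sum_i\int_{4\tau-T}^0k_i\ge K_0/2$. For $t\le3\tau$, the left-hand side of (3.6) is at least $\tau K_0/2$, so $\omega_t\ge c$. For $t\ge3\tau$ and $s\in[t-3\tau,t-2\tau]$, we have
$$I_{i,s}\ge c\int_{t-2\tau}^{t-\tau}\omega_u\,du\ge c\,\omega_{t-\tau}.$$
Then (3.6) gives $\omega_{t-\tau}\le C\omega_t$. In both cases, $\omega_{t'}\le C\omega_t$ for all $t'\in[(t-\tau)^+,t]$. Iterating, we obtain the first inequality.

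Next, (3.1) gives $q_t^{-\theta}\ge c\,\omega_t^{-\theta}$. For $t\le T$ this comes from the first term, because $\omega_t\ge c$. For $t\ge T$ it comes from the integral over $[t-T,t]$. So $R\le C$ on $[0,L]$.

Consequently, $q_u\le Cq_t$ for all $u\in[s^+,s+T]$, and $D_{i,s}\ge c\,(s+T-s^+)\,q_t^{1-\sigma_i}$. We also have $I_{i,s}\le C(s+T-s^+)\,\omega_t$. When $s<0$, this uses Assumption 2.1.2, the bound $B\le\Gamma\omega_0$ and $\omega_t\ge c$. By (1.1), $X_t\le C\omega_t=C\theta R_tW_t\le CW_t$. $\square$

Along an equilibrium, the first point gives
$$B=\beta_{t+T}\le H_{t+T}\le\Gamma_0\,\omega_t,\qquad t\ge0. \tag{3.7}$$
So the second point applies with $\Gamma=\Gamma_0$, and $R$, $1/R$ and $\dot\omega/\omega$ are bounded.

Let $t_j\to\infty$. By the Arzelà–Ascoli theorem, a subsequence of $(q_{t_j+\cdot},\omega_{t_j+\cdot})/\omega_{t_j}$ converges locally uniformly. Passing to the limit in the integrated equations, we see that the limit is a complete solution with $\beta=\lim B/\omega_{t_j}$. We call it a *limit point* of the equilibrium. In the same way, a family of complete solutions with $\omega_0=1$ and common bounds is relatively compact, and its limits are complete solutions.

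### 3.5 Long time behavior

**Lemma 3.5.** *A complete solution with $\beta=0$ satisfies $\omega_t=\omega_0e^{-r_*t}$ and $R=r_*+\delta$.*

*Proof.* Let $\gamma=\sup\dot\omega/\omega$. For $\tau>0$, let $\Lambda_\tau=\sup_t\omega_{t+\tau}/\omega_t$. Since $\omega$ is $C^1$, we have $\tau^{-1}\log\Lambda_\tau\to\gamma$ as $\tau\downarrow0$.

Fix $\tau$, translate the solution along a maximizing sequence, normalize it and extract a limit. We obtain a complete solution $(q^\tau,\omega^\tau)$ with the same bounds, with $\beta=0$ and $\omega^\tau_0=1$. It satisfies $\omega^\tau_{\cdot+\tau}\le\Lambda_\tau\omega^\tau$, with equality at time $0$. Both sides are wages of complete solutions. By Lemma 3.3, they coincide, so $\omega^\tau_{j\tau}=\Lambda_\tau^{\,j}$ for all $j\in\mathbb Z$.

Now let $\tau\downarrow0$. We obtain a complete solution with $\beta=0$ and wage $e^{\gamma t}$. By (3.4), its discount factor is also proportional to $e^{\gamma t}$. Thus $b(-\gamma)=0$, that is, $\gamma=-r_*$. The same argument applies to $\inf\dot\omega/\omega$. So $\dot\omega/\omega=-r_*$, and (3.4) gives the value of $R$. $\square$

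**Lemma 3.6.** *If $\omega$ is unbounded along an equilibrium, then $\omega_t\to\infty$ and $r_*<0$.*

*Proof.* For large $L$, Lemmas 3.2 and 3.4 give
$$\max_{[0,L]}\omega=\max_{[L-T,L]}\omega\le C\omega_L.$$
So $\omega_t\to\infty$.

Fix $\lambda>\max(\max_{[0,2T]}\omega,\,1/q^G)$. Let $\tilde\omega=\min(\omega,\lambda)$, and let $\tilde q$ be given by (3.1) with $\tilde q_0=1$. Then $\tilde q\le\min(q,\lambda q^G)$. At almost every $t\ge T$, the function $\tilde U$ and its derivative coincide with those of one of the two solutions $(q,\omega)$ and $(\lambda q^G,\lambda)$. By Lemma 3.1, $\tilde\Phi_t$ is at most the value of $\Phi_t$ for that solution. By (3.2), $\tilde\beta$ is therefore non-decreasing on $[T,\infty)$.

Let $t_1=\sup\{t:\omega_t<\lambda\}\in(2T,\infty)$. For $t\in(t_1,t_1+T)$, the wage $\tilde\omega$ equals $\lambda$ near $t$, but not on the whole of $[t-T,t]$. So the inequality of Lemma 3.1 is strict, and $\tilde\beta$ is strictly increasing on this interval.

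The truncated path coincides with the equilibrium on $[0,2T]$, so $\tilde\beta_T=B$. It converges to $(\lambda q^G,\lambda)$, so $\tilde\beta_t\to\lambda b(0)$. Hence $\lambda b(0)>B\ge0$, and $r_*<0$ by Proposition 2.4. $\square$

**Proposition 3.7.** *Every equilibrium is of exactly one of the following types.*

- **(F)** *$B/\omega_t\to0$, $r_t\to r_*$, and $\omega_{t+\cdot}/\omega_t\to e^{-r_*\cdot}$ locally uniformly.*
- **(G)** *$B>0$, $b(0)>0$, $\omega_t\to B/b(0)$ and $r_t\to0$.*

*If $r_*\ge0$, then $B=0$ and $\omega$ is bounded. If $r_*<0$, then $\omega_t\to\infty$ in case (F).*

*Proof.* Assume first that $B=0$ or that $\omega$ is unbounded. By Lemma 3.6, $B/\omega_t\to0$. So every limit point has $\beta=0$, and Lemma 3.5 gives (F).

Assume now that $B>0$ and that $\omega$ is bounded. By (3.7), $\omega$ is also bounded below. Let $\lambda=\limsup\omega_t$ and take $t_j\to\infty$ with $\omega_{t_j}\to\lambda$. The wage of a corresponding limit point is at most $1$, and equals $1$ at time $0$. By Lemma 3.3, this limit point is the golden path $(q^G,1)$. Comparing the values of $\beta$ gives $B/\lambda=b(0)$. The same argument applies to $\liminf\omega_t$. So $\omega$ converges, every limit point is $(q^G,1)$, and (G) holds.

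If $r_*\ge0$, then $\omega$ is bounded by Lemma 3.6. Type (G) is then excluded by $b(0)\le0$, so $B=0$. If $r_*<0$, then in case (F) we have $\omega_{t+1}/\omega_t\to e^{-r_*}>1$, and so $\omega_t\to\infty$. $\square$

### 3.6 Proof of Theorem 2.5

#### Comparison of equilibria

**Lemma 3.8.** *Let $(q,\omega)$ and $(q',\omega')$ be equilibria with bubbles $B\le B'$. If*
$$\liminf_{L\to\infty}\ \max_{[L-T,L]}\omega/\omega'\le1, \tag{3.8}$$
*then $B=B'$ and the two equilibria coincide.*

*Proof.* By Lemma 3.2 and (3.8), we have $\omega\le\omega'$ everywhere. Then $q\le q'$ by (3.1), and $\Phi\le\Phi'$ by Lemma 3.1. So $d=U'-U\ge0$ satisfies $d_0=0$ and $\dot d\le\theta\delta d$. Hence $d=0$ and the prices coincide. Since $\beta_T$ depends only on the prices, $B=B'$. $\square$

**Corollary 3.9.** *For each $B$ there is at most one equilibrium. If an equilibrium is of type (G), then no equilibrium has a larger bubble.*

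*Proof.* Let $(q,\omega)$ be of type (G), and let $(q',\omega')$ have a bubble $B'\ge B$. By Proposition 3.7, $\omega'_t$ tends either to $\infty$ or to $B'/b(0)\ge\lim\omega_t$. So (3.8) holds, and the two equilibria coincide.

It remains to compare two equilibria of type (F) with the same bubble. Exchanging them if necessary, we have $\omega_L\le\omega'_L$ along a sequence $L\to\infty$. The functions $\omega_{L+\cdot}/\omega_L$ and $\omega'_{L+\cdot}/\omega'_L$ have the same locally uniform limit. So (3.8) holds again. $\square$

#### Construction of equilibria

**Lemma 3.10.** *For each $B_0\ge0$, there is an equilibrium with a bubble $B\le B_0$ such that either $B=B_0$ or $\omega$ is bounded.*

*Proof.* Let $\Gamma=\Gamma_0+1$, $M=\alpha C_\Gamma$ and $L\ge2T$. Consider the functions $\log\omega$ on $[0,L+T]$ that are Lipschitz and satisfy
$$\omega_0=(1-\alpha)K_0^\alpha,\qquad (1-\alpha)\delta-M\le\dot\omega/\omega\le(1-\alpha)\delta.$$
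They form a compact convex subset of $C([0,L+T])$. To such a wage we associate $q$ by (3.1) with $q_0=1$, and the bubble
$$B=\min\Big(B_0,\ \Gamma\min_{[0,L]}\omega\Big).$$
We then define a new wage $\hat\omega$ by $\hat\omega_0=\omega_0$ and
$$\frac{d}{dt}\log\hat\omega_t=(1-\alpha)\delta-\min\Big(M,\ \alpha\frac{X_t}{W_t}\Big)\mathbf 1_{\{t\le L\}} .$$
This is a continuous map of the convex set into itself. By Schauder's theorem, it has a fixed point.

At the fixed point, (3.2) gives $\dot\beta\le0$ on $[0,L]$. So $\beta\le B\le\Gamma\omega$ there, and Lemma 3.4 gives $\alpha X/W\le M$. The truncation is thus inactive: (3.3) holds and $\beta=B$ on $[0,L]$.

Suppose that $B<B_0$. Then $B=\Gamma\omega_{t_L}$ for some $t_L\le L$. For $t\le L-T$, we have $B\le H_{t+T}\le\Gamma_0\omega_t<\Gamma\omega_t$. So $t_L>L-T$. By Lemma 3.4, $\max_{[L-T,L]}\omega\le C_\Gamma B_0/\Gamma$. By Lemma 3.2,
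$$\max_{[0,L]}\omega\le\max(\lambda_0,\ C_\Gamma B_0/\Gamma),$$
and this bound does not depend on $L$.

Finally, let $L\to\infty$ along a subsequence on which either $B=B_0$ always or $B<B_0$ always. By the Arzelà–Ascoli theorem, we may assume that the bubbles converge and that the prices converge locally uniformly. The limit is the required equilibrium. $\square$

#### Conclusion

Assume that $r_*\ge0$. Lemma 3.10 with $B_0=0$ gives an equilibrium. By Proposition 3.7, every equilibrium has $B=0$ and is of type (F). Uniqueness follows from Corollary 3.9.

Assume that $r_*<0$. By Proposition 3.7, $\omega$ is bounded if and only if the equilibrium is of type (G). Apply Lemma 3.10 with $B_0>\Gamma_0\omega_0$. By (3.7), the case $B=B_0$ is impossible. So we obtain an equilibrium of type (G). Call its bubble $\bar B>0$.

By Corollary 3.9, no equilibrium has a bubble larger than $\bar B$, and all the equilibria with a smaller bubble are of type (F). For $B_0<\bar B$, the equilibrium given by Lemma 3.10 therefore has an unbounded wage, and so its bubble is $B_0$. Uniqueness again follows from Corollary 3.9. The limits stated in the theorem follow from Proposition 3.7, because $K_t=K(r_t)$ and $B/q_t=(1-\alpha)K_t^\alpha B/\omega_t$. $\square$

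### 3.7 Proof of Theorem 2.6

We adapt the arguments of Cass [5] and of Balasko and Shell [1]. Let $C_t=X_t/q_t$. The identity $\dot W=\omega-X$ reads $\dot K=K^\alpha-\delta K-C$, so the equilibrium allocation is feasible.

Let $B<\bar B$, so that $r_t\to r_*<0$. Choose $t_1$ and $\varepsilon>0$ such that, for all $t\ge t_1$, we have $K_t-\varepsilon>K(0)$. The function $K\mapsto K^\alpha-\delta K$ is decreasing beyond $K(0)$. So the path $\tilde K_t=K_t-\varepsilon\min(1,(t-t_1)^+)$ gives the same total consumption before $t_1$, and a larger one afterwards. The equilibrium is not Pareto optimal.

Now let $B=\bar B$. By Proposition 3.7, $\omega$ is bounded, and so are $q$ and $W$. Suppose that a feasible allocation $(\tilde c,\tilde K)$ dominates the equilibrium. Set
$$\Delta_{i,s}=\int_{s^+}^{s+T}q_u\,(\tilde c_{i,s}-c_{i,s})(u)\,du,\qquad g_t=q_t\big[\alpha K_t^{\alpha-1}(\tilde K_t-K_t)-\tilde K_t^\alpha+K_t^\alpha\big]\ge0 .$$

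If $I_{i,s}>0$, let $y=\tilde c_{i,s}/c_{i,s}$. By (1.1), the change in utility is a positive multiple of $\int x_{i,s}\,(v_i(y)-v_i(1))$. Therefore
$$\Delta_{i,s}\ge\int x_{i,s}\,\psi_i(y)\ge0,\qquad \psi_i(y):=y-1-v_i(y)+v_i(1),$$
and $\Delta_{i,s}>0$ if the household is better off. The function $\psi_i$ is convex and vanishes only at $1$. So for each $\varepsilon>0$, we have $|y-1|\le\varepsilon+C_\varepsilon\psi_i(y)$, with $C_\varepsilon\geq1$. The same is true of the function $\alpha(y-1)-y^\alpha+1$. We deduce that
$$\int q\,|\tilde c_{i,s}-c_{i,s}|\le\varepsilon I_{i,s}+C_\varepsilon\Delta_{i,s},\qquad q_t|\tilde K_t-K_t|\le C(\varepsilon+C_\varepsilon g_t). \tag{3.9}$$
If $I_{i,s}=0$, then $c_{i,s}=0$, and these conclusions on $\Delta_{i,s}$ are immediate.

We have $\frac{d}{dt}[q(\tilde K-K)]=-g-q(\tilde C-C)$. Integrating gives
$$\mathcal E_t:=\sum_i\int_{-T}^t\Delta_{i,s}\,ds+\int_0^tg_u\,du=\sum_i\int_{t-T}^t\int_t^{s+T}q_u(\tilde c_{i,s}-c_{i,s})(u)\,du\,ds-q_t(\tilde K_t-K_t).$$
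By its definition, $\mathcal E$ is non-decreasing and eventually positive. By feasibility, $\tilde K_t$ and $\int_t^{t+T}\tilde C$ are bounded, so the right-hand side is bounded. Hence $\Delta$ and $g$ are integrable.

Take $t_j\to\infty$ with $g_{t_j}\to0$. By (3.9),
$$\mathcal E_{t_j}\le C\varepsilon+CC_\varepsilon\Big(g_{t_j}+\sum_i\int_{t_j-T}^{t_j}\Delta_{i,s}\,ds\Big).$$
So $\lim\mathcal E_t\le C\varepsilon$ for every $\varepsilon>0$, which is a contradiction. $\square$

## 4 An example with retirement

We take $N=1$ and
$$e=\frac{1}{\ell T}\mathbf 1_{[0,\ell T]},\qquad \mu(a)=e^{-\nu a},\qquad \ell\in(0,1],\quad \nu\ge0 .$$
Households work during a fraction $\ell$ of their lives and discount exponentially.

### 4.1 The case $1\le\sigma\le1/\alpha$

By Theorem 2.5 and (2.1), bubbles exist if and only if
$$\frac{\int_0^Ta\,e^{-\nu a}\,da}{\int_0^Te^{-\nu a}\,da}-\frac{\ell T}{2}>\frac{\alpha}{(1-\alpha)\delta}.$$
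Without retirement ($\ell=1$), this never holds. The equilibrium is then unique, converges and is Pareto optimal. For $\nu=0$, the condition says that retirement lasts longer than $2\alpha/((1-\alpha)\delta)$. For $\alpha=1/3$ and $\delta=0.07$ per year, this is about $14.3$ years. Beyond that length there is a continuum of equilibria, and exactly one of them is Pareto optimal.

### 4.2 The case $\sigma<1$: proof of Proposition 2.7

Fix $\ell\in(0,1-\sigma)$ and take $\nu=4/(\ell T)$. Write $h_T$ for the function $h$ when the lifespan is $T$. By (3.5), $h_T(r)=T\,h_1(rT)$.

For $T=1$, the mean age under $\mu$ is less than $\ell/4$, while the mean age under $e$ is $\ell/2$. So $h_1(0)<0$, and $b(0)<0$ for all $T$. There is no steady state with a bubble.

As $z\to-\infty$, we have, still for $T=1$,
$$\log E_1(-z)\le\ell|z|,\qquad \log M_1(\sigma z)=o(|z|),\qquad \log M_1((\sigma-1)z)=(1-\sigma)|z|+o(|z|).$$
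Since $\ell<1-\sigma$, formula (3.5) gives $1+z\,h_1(z)\to0$. So there is $z_0<0$ with $h_1(z_0)>0$. For $T$ large, we have $z_0/T>-\delta$ and
$$b(z_0/T)=T\,h_1(z_0)-\frac{1}{\theta(\delta+z_0/T)}>0 .$$

As seen in Section 3.2, $b$ is continuous, tends to $-\infty$ at $-\delta$ and tends to $+\infty$ at $+\infty$, whatever the value of $\sigma$. Hence $b$ vanishes in each of the intervals $(-\delta,z_0/T)$, $(z_0/T,0)$ and $(0,\infty)$. $\square$
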